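\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\title{On spin alignment for entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin alignment conjecture of Leditzky, Leung, Siddhu, Smith and Smolin predicts that certain mixtures of many-body quantum states have least entropy when all their freely chosen parts point in the same direction. It is known on three sites, while its majorization form already fails on three qubits. We ask (a) whether it follows from a condition that can be tested one site at a time, and (b) whether entangled states on any number of sites can pass that test. Both answers are affirmative. We prove the conjecture for real two-body states on arbitrary graphs, for arbitrary states on families of subsets of width at most three, and for stabilizer states on arbitrary families. The second class includes nearest-neighbor terms on the cubic lattice and the whole three-site case. We also prove it for all real states on four sites. The background states are unrestricted. In each case we obtain a stronger inequality between characteristic polynomials, which covers all R\'enyi entropies of order at most two. We do not settle the conjecture in full generality, and we identify where our condition stops applying.
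\end{abstract}

\section{Introduction}

Let $V=\{1,\dots,n\}$ be a set of \emph{sites}. Each site $a$ carries a space $\cH_a=\C^{d_a}$ and a density matrix $Q_a$, its \emph{background}. Let $q_{a,1}\ge\dots\ge q_{a,d_a}$ be the eigenvalues of $Q_a$, and let $u_a$ be a unit eigenvector for $q_{a,1}$. For $I\subseteq V$, write $\cH_I$, $Q_I$ and $u_I$ for the tensor products over $a\in I$. Given a probability distribution $(x_I)_{I\subseteq V}$ and states $\omega_I$ on $\cH_I$, put
\begin{equation}\label{eq:K}
K=\sum_{I\subseteq V}x_I\,\omega_I\otimes Q_{V\setminus I},
\qquad
K_0=\sum_{I\subseteq V}x_I\,u_Iu_I^*\otimes Q_{V\setminus I}.
\end{equation}
We call $K_0$ the \emph{aligned} mixture. The \emph{spin alignment conjecture}~\cite{platypus} asserts that
\[
S(K)\ge S(K_0),
\]
where $S(K)=-\tr K\log K$. It was stated for identical backgrounds, in order to determine the quantum capacity of the platypus channels.

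\begin{remark}
Every $\cH_a$ comes with a fixed orthonormal basis $(e_r)$, which need not be related to $Q_a$. A vector or matrix is \emph{real} if its entries in these bases are real. Inequalities between Hermitian matrices refer to the positive semidefinite order, and scalars stand for multiples of the identity.
\end{remark}

\begin{example}\label{ex:triangle}
Take three qubits with maximally mixed backgrounds, and give weight $1/3$ to each pair. The nonzero eigenvalues of $K_0$ are $\frac12,\frac16,\frac16,\frac16$. If each pair is put in the singlet state, the nonzero eigenvalues of $K$ are $\frac14,\frac14,\frac14,\frac14$. The two mixtures have the same rank, and the aligned one has smaller entropy.
\end{example}

Much of the earlier work aims at the stronger statement that $K_0$ majorizes $K$. Alhejji and Knill~\cite{AK} proved this for classical states, and for two summands when the background is proportional to a projector. They also showed in full generality that alignment maximizes the Schatten norms of integer order. Alhejji~\cite{A} treated two sites, and Alhejji and Kelson-Packer~\cite{AKP} treated sums of two tensor products with any number of factors.

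Majorization is false in general, however. Song and Chen~\cite{SC} found a counterexample with the weights and backgrounds of Example~\ref{ex:triangle}, and there is even one made of product states~\cite{AKP}. The entropy inequality survives these examples: it was recently proved on three sites, for arbitrary weights and possibly different backgrounds~\cite{three}.

We work with the following inequality, which is weaker than majorization and stronger than the conjecture:
\begin{equation}\label{eq:D}
\det(t+K)\ \ge\ \det(t+K_0)\qquad\text{for all }t>0. \tag{D}
\end{equation}

\medskip
\noindent{\bf Contributions.} We prove \eqref{eq:D} for several classes of entangled states. One of them is defined by the shape of the subsets alone.

\begin{definition}[Width]\label{def:width}
A family $\cF$ of subsets of $V$ has \emph{width at most $w$} if the sites can be numbered $1,\dots,n$ so that, for every $a$, the set
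\[
\bigl\{\,I\cap\{a,\dots,n\}\ :\ a\in I\in\cF\,\bigr\}
\]
has at most $w$ members other than $\{a\}$ and $\{a,\dots,n\}$.
\end{definition}

\begin{example}\label{ex:width}
The family of all subsets of three sites has width at most two. Each of the following has width at most three: the nearest-neighbor pairs in a finite subset of $\Z^3$, ordered lexicographically; the intervals of at most four sites in a chain; and any family in which each site lies in at most three sets of size at least two.
\end{example}

\begin{theorem}\label{thm:main}
For arbitrary backgrounds, inequality \eqref{eq:D} holds in each of the following cases, where only the sets $I$ with $x_I>0$ are considered.
\begin{enumerate}
\item Every $I$ has at most two elements, and the two-site states $\omega_I$ are real.
\item The sets $I$ for which $\omega_I$ is not a mixture of product states form a family of width at most three.
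\item There are four sites, and all the states $\omega_I$ are real.
\item The sites are qubits, and every $\omega_I$ is a mixture of stabilizer states.
\end{enumerate}
In all these cases $S(K)\ge S(K_0)$, and the same holds for the R\'enyi entropies of order $0<p\le2$.
\end{theorem}

Cases 1, 2 and 4 allow any number of sites. Cases 1, 2 and 3 allow any local dimensions. Case 2 contains the three-site theorem of~\cite{three}. The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:entropy} derives the entropy inequalities from \eqref{eq:D}.
\item Section~\ref{sec:elim} gives a local condition under which a site can be removed (Theorem~\ref{thm:elim}). It applies to states with matrix coefficients, and all four cases rest on it.
\item Section~\ref{sec:pairs} proves case 1, in a form that also covers tensor products of two-site states on sets of any size (Theorem~\ref{thm:pairs}).
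\item Section~\ref{sec:width} proves cases 2 and 3, and Section~\ref{sec:stab} proves case 4.
\item Section~\ref{sec:limits} shows that the local condition can fail for complex states. The unrestricted conjecture remains open.
\end{itemize}

Several ingredients are borrowed. Measuring one site in a basis with prescribed outcome probabilities is a step in King's additivity proof for the depolarizing channel~\cite{King}. The bases we use come from the zero-diagonal theorem~\cite{Fillmore}, which also underlies the local discrimination protocol of~\cite{Walgate}. We represent real unit vectors by unitaries in a Clifford algebra, as Tsirelson does in~\cite{Tsirelson}. The standard matrix facts we need are collected in Appendix~\ref{app:facts}.

\section{From determinants to entropies}\label{sec:entropy}

The R\'enyi entropy of order $p\ne1$ is $S_p(K)=(1-p)^{-1}\log\tr K^p$, and $S_1=S$.

\begin{lemma}\label{lem:entropy}
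If two density matrices $K,K_0$ of the same size satisfy \eqref{eq:D}, then $S_p(K)\ge S_p(K_0)$ for $0<p\le2$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ and $p\in(0,2)\setminus\{1\}$ we have
\begin{equation}\label{eq:integral}
\int_0^\infty\Bigl[\log\Bigl(1+\frac\lambda t\Bigr)-\lambda\log\Bigl(1+\frac1t\Bigr)\Bigr]t^{p-1}\,dt
=\frac{\pi}{p\sin\pi p}\,(\lambda^p-\lambda).
\end{equation}
For $p<1$ this follows from integration by parts and the formula $\int_0^\infty t^{p-1}(1+t)^{-1}dt=\pi/\sin\pi p$. The bracket is $O(t^{-2})$ at infinity, so the identity extends analytically to $0<p<2$.

Sum \eqref{eq:integral} over the eigenvalues of $K$, and subtract the same sum for $K_0$. Both traces are one, so
\[
\frac{\pi}{p\sin\pi p}\bigl(\tr K^p-\tr K_0^p\bigr)
=\int_0^\infty\log\frac{\det(t+K)}{\det(t+K_0)}\;t^{p-1}\,dt\ \ge\ 0 .
\]
Since $\sin\pi p$ has the sign of $1-p$, this gives $S_p(K)\ge S_p(K_0)$. The orders $1$ and $2$ follow by continuity.
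\end{proof}

From now on we fix $t>0$ and deal only with determinants.

\section{Local elimination of a site}\label{sec:elim}

Removing a site will introduce matrix coefficients, so we first enlarge the class of mixtures.

\begin{definition}[System]
A \emph{system} $\Sigma$ consists of a set of sites $V$, a nonzero finite-dimensional Hilbert space $R$, and a finite list of \emph{terms} $(I,x,\phi)$. Here $I\subseteq V$, $x\ge0$, and $\phi\colon R\to\cH_I\otimes R$ is an isometry. Summing over the terms, put
\[
K(\Sigma)=\sum x\,\phi\phi^*\otimes Q_{V\setminus I},
\qquad
K_0(\Sigma)=\sum x\,u_Iu_I^*\otimes Q_{V\setminus I}.
\]
These operators act on $\cH_V\otimes R$ and on $\cH_V$ respectively. The \emph{excess} of $\Sigma$ is
\[
\delta(\Sigma)=\frac1{\dim R}\log\det\bigl(t+K(\Sigma)\bigr)-\log\det\bigl(t+K_0(\Sigma)\bigr).
\]
\end{definition}

The weights need not sum to one, and several terms may share the same set. Writing each $\omega_I$ as a mixture of pure states turns \eqref{eq:K} into a system with $R=\C$, and \eqref{eq:D} becomes $\delta(\Sigma)\ge0$. When $V=\emptyset$, every $\phi$ is unitary and $\delta(\Sigma)=0$. This is the base case of all our inductions.

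Fix a site $a$, and abbreviate $d=d_a$ and $q_r=q_{a,r}$. For a term with $a\in I$, write
\[
\phi=\sum_{r=1}^d e_r\otimes\phi_r,\qquad \phi_r\colon R\to\cH_{I\setminus a}\otimes R .
\]
There are two ways to remove $a$ from such a term.

\begin{definition}[Factored and balanced terms]\label{def:local}
The term is \emph{factored} at $a$ if $\phi_r=\phi'\chi_r$ for all $r$, where $\phi'\colon R\to\cH_{I\setminus a}\otimes R$ is an isometry and the operators $\chi_r$ on $R$ satisfy
\begin{equation}\label{eq:bistochastic}
\sum_r\chi_r^*\chi_r=\sum_r\chi_r\chi_r^*=1 .
\end{equation}
A \emph{probe} at $a$ is a finite probability distribution $(p_k)$ together with $m\times m$ matrices $h_{k,1},\dots,h_{k,d}$ for each $k$, such that the $d\times d$ matrix
\[
\Gamma_{rs}=\sum_k\frac{p_k}m\tr(h_{k,r}^*h_{k,s})
\]
satisfies $\Gamma\le1$. The term is \emph{balanced} by the probe if $\phi^{(k)}=\sum_r\phi_r\otimes h_{k,r}$ is an isometry for every $k$.
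\end{definition}

Suppose the terms containing $a$ are divided into factored terms and terms balanced by one common probe. We define two kinds of systems on $V\setminus a$.
\begin{itemize}
\item For $1\le r\le d$, the system $\Sigma^\circ_r$ has auxiliary space $R$. Its terms are $(I,q_rx,\phi)$, one for each term of $\Sigma$ with $a\notin I$.
\item For each $k$, the system $\Sigma'_k$ has auxiliary space $R\otimes\C^m$. A term with $a\notin I$ gives $(I,q_1x,\phi\otimes1)$. A factored term gives $(I\setminus a,x,\phi'\otimes1)$. A balanced term gives $(I\setminus a,x,\phi^{(k)})$.
\end{itemize}

\begin{theorem}[Elimination]\label{thm:elim}
Under these assumptions,
\[
\delta(\Sigma)\ \ge\ \sum_kp_k\,\delta(\Sigma'_k)+\sum_{r=2}^d\delta(\Sigma^\circ_r).
\]
\end{theorem}

\begin{example}[Measurements]\label{ex:measure}
For $g\in\cH_a$, put $\phi_g=(g^*\otimes1)\phi$. Let $g_1,\dots,g_d$ be an orthonormal basis of $\cH_a$, and let $(p_k)$ be a probability distribution on $\{1,\dots,d\}$. Keep the indices with $p_k>0$, and take $m=1$ and $h_{k,r}=g_k^*e_r/\sqrt{p_k}$. This is a probe, since $\Gamma=\sum_{p_k>0}g_kg_k^*$ is a projector. It gives $\phi^{(k)}=\phi_{g_k}/\sqrt{p_k}$, so it balances every term such that $\phi_{g_k}^*\phi_{g_k}=p_k$ for all $k$.
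\end{example}

\subsection{Proof of Theorem~\ref{thm:elim}}

Put $W=\cH_{V\setminus a}\otimes R$. The terms not containing $a$ add up to $Q_a\otimes E$ for some $E\ge0$ on $W$, and $K(\Sigma^\circ_r)=q_rE$.

A term containing $a$ contributes $YY^*$ to $K(\Sigma)$, where
\[
Y=\sqrt x\;\phi\otimes Q_{V\setminus I}^{1/2}\ \colon\ R\otimes\cH_{V\setminus I}\longrightarrow\cH_a\otimes W .
\]
Let $A$ be the block row formed by these maps for the factored terms, and $B$ the block row for the balanced terms. Either row may be empty. Then
\[
t+K(\Sigma)=t+Q_a\otimes E+AA^*+BB^* .
\]

Let $A'$ be the block row of the maps $\sqrt x\,\phi'\otimes Q_{V\setminus I}^{1/2}$ for the factored terms. It takes values in $W$ and has the same domain as $A$. On this domain, let $X_r$ be block diagonal with blocks $\chi_r\otimes1$. By Definition~\ref{def:local},
\begin{equation}\label{eq:A}
A=\sum_re_r\otimes A'X_r,\qquad\sum_rX_r^*X_r=\sum_rX_rX_r^*=1 .
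\end{equation}
Finally, set
\[
M=t+Q_a\otimes E+AA^*,\qquad T=t+q_1E+A'A'^* .
\]
We treat the factored terms first and the balanced terms second.

\begin{claim}\label{cl:factored}
$\displaystyle\log\det M\ge\log\det T+\sum_{r=2}^d\log\det(t+q_rE)$.
\end{claim}

\begin{proof}
Let $G=1+A'^*(t+q_1E)^{-1}A'$. Since $Q_a\le q_1$, we have $(t+Q_a\otimes E)^{-1}\ge1\otimes(t+q_1E)^{-1}$. By \eqref{eq:A},
\[
1+A^*(t+Q_a\otimes E)^{-1}A\ \ge\ \sum_rX_r^*GX_r .
\]
The right-hand side has determinant at least $\det G$, by Lemma~\ref{lem:det}(2). Applying Lemma~\ref{lem:det}(1) twice, we obtain
\[
\det M\ \ge\ \det G\,\prod_{r=1}^d\det(t+q_rE)
\ =\ \det T\,\prod_{r=2}^d\det(t+q_rE).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:dominate}
$M\le1\otimes T$.
\end{claim}

\begin{proof}
By \eqref{eq:A}, the map $X=\sum_re_r\otimes X_r$ is an isometry and $A=(1\otimes A')X$. Hence $AA^*\le1\otimes A'A'^*$. Add the inequality $t+Q_a\otimes E\le1\otimes(t+q_1E)$.
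\end{proof}

\begin{claim}\label{cl:balanced}
$\displaystyle\log\det(1+B^*M^{-1}B)\ge\sum_k\frac{p_k}m\log\det\bigl(t+K(\Sigma'_k)\bigr)-\log\det T$.
\end{claim}

\begin{proof}
Write $B=\sum_re_r\otimes B_r$, and put
\[
B^{(k)}=\sum_rB_r\otimes h_{k,r},\qquad G_k=1+B^{(k)*}(T^{-1}\otimes1)B^{(k)} .
\]
By construction, $t+K(\Sigma'_k)=T\otimes1+B^{(k)}B^{(k)*}$. Lemma~\ref{lem:det}(1) gives
\begin{equation}\label{eq:Gk}
\log\det G_k=\log\det\bigl(t+K(\Sigma'_k)\bigr)-m\log\det T .
\end{equation}
Let $\tr_m$ be the partial trace over $\C^m$. Using $\Gamma\le1$ and then Claim~\ref{cl:dominate},
\[
\sum_k\frac{p_k}m\tr_mG_k
=1+\sum_{r,s}\Gamma_{rs}B_r^*T^{-1}B_s
=1+B^*(\Gamma\otimes T^{-1})B
\ \le\ 1+B^*M^{-1}B .
\]
Monotonicity and concavity of $\log\det$, followed by Lemma~\ref{lem:det}(3), yield
\[
\log\det(1+B^*M^{-1}B)\ \ge\ \sum_kp_k\log\det\Bigl(\frac1m\tr_mG_k\Bigr)\ \ge\ \sum_k\frac{p_k}m\log\det G_k .
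\]
Now substitute \eqref{eq:Gk}.
\end{proof}

We have $\det(t+K(\Sigma))=\det M\cdot\det(1+B^*M^{-1}B)$. Adding Claims~\ref{cl:factored} and~\ref{cl:balanced} therefore gives
\begin{equation}\label{eq:sum}
\log\det\bigl(t+K(\Sigma)\bigr)\ge\sum_k\frac{p_k}m\log\det\bigl(t+K(\Sigma'_k)\bigr)+\sum_{r=2}^d\log\det\bigl(t+K(\Sigma^\circ_r)\bigr).
\end{equation}
In an eigenbasis of $Q_a$ that starts with $u_a$, the operator $K_0(\Sigma)$ is block diagonal. Its first block is $K_0(\Sigma'_k)$, which does not depend on $k$. Its other blocks are $K_0(\Sigma^\circ_r)$ for $2\le r\le d$. Dividing \eqref{eq:sum} by $\dim R$ and subtracting $\log\det(t+K_0(\Sigma))$ proves Theorem~\ref{thm:elim}. \qed

\subsection{Merging and removing terms}

Two further operations reduce the number of terms that a probe has to balance.

\begin{lemma}\label{lem:reduce}
Let $\Sigma$ be a system.
\begin{enumerate}
\item Two terms $(I,x,\phi)$ and $(I,y,\psi)$ can be replaced by one of $(I,x+y,\phi)$ and $(I,x+y,\psi)$ without increasing $\delta$.
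\item Removing a term with $I=V$ does not increase $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), neither replacement changes $K_0$, and $K(\Sigma)$ is a convex combination of the two new operators. Concavity of $\log\det$ gives the result.

For (2), let $(V,x,\phi)$ be the term and let $\Sigma^-$ be the remaining system. The vector $u_V$ is an eigenvector of $K_0(\Sigma^-)$ with eigenvalue
\[
\Lambda=\sum_{(J,y,\psi)\in\Sigma^-}y\prod_{b\in V\setminus J}q_{b,1}.
\]
Moreover $K(\Sigma^-)\le\Lambda$, because each $\psi\psi^*$ is a projector. By Lemma~\ref{lem:det}(1), adding the term multiplies $\det(t+K_0)$ by $1+x/(t+\Lambda)$, and multiplies $\det(t+K)$ by
\[
\det\bigl(1+x\,\phi^*(t+K(\Sigma^-))^{-1}\phi\bigr)\ \ge\ \Bigl(1+\frac x{t+\Lambda}\Bigr)^{\dim R}.\qedhere
\]
\end{proof}

\section{Two-body states on arbitrary graphs}\label{sec:pairs}

Call a unit vector in $\cH_a\otimes\cH_b$, with $a<b$, \emph{half-real} if its reduced density matrix on $\cH_a$ is real. Every real unit vector is half-real. Case 1 of Theorem~\ref{thm:main} is thus a special case of the following.

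\begin{theorem}\label{thm:pairs}
Suppose that each $\omega_I$ is a mixture of pure states, each of which is a tensor product of one-site vectors and half-real two-site vectors. Then \eqref{eq:D} holds for all weights and backgrounds.
\end{theorem}

The pairing of sites may differ from one pure state to another, so a site can belong to any number of entangled pairs. We handle the two ends of a pair differently. At the first end, a single probe with anticommuting entries balances all the pairs at once. What remains of each pair is then factored at the second end.

Choose Hermitian matrices $\gamma_1,\dots,\gamma_{d_a}$, acting on a space $R_a$ of dimension $m$, such that
\begin{equation}\label{eq:clifford}
\gamma_r\gamma_s+\gamma_s\gamma_r=\begin{cases}2&\text{if }r=s,\\0&\text{otherwise.}\end{cases}
\end{equation}
For instance, take $\gamma_r=\sigma_z^{\otimes(r-1)}\otimes\sigma_x\otimes1^{\otimes(d_a-r)}$, with $\sigma_x,\sigma_z$ the Pauli matrices. A single outcome with $h_{1,r}=\gamma_r$ has $\Gamma=1$. We call it the \emph{Clifford probe} at $a$.

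\begin{lemma}\label{lem:clifford}
Let $\psi=\sum_{r,j}\psi_{rj}\,e_r\otimes e_j\in\cH_a\otimes\cH_b$ be half-real, and put $\theta_j=\sum_r\psi_{rj}\gamma_r$. Then $\sum_j\theta_j^*\theta_j=\sum_j\theta_j\theta_j^*=1$.
\end{lemma}

\begin{proof}
The reduced density matrix $\rho_{rs}=\sum_j\psi_{rj}\overline{\psi_{sj}}$ is real and Hermitian, hence symmetric. Both sums therefore equal $\sum_{r,s}\rho_{rs}\gamma_r\gamma_s$. By \eqref{eq:clifford}, this is $\tr\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We remove the sites in increasing order. Call a system on $\{a,\dots,n\}$ \emph{paired} if its auxiliary space is $R=\bigotimes_{c<a}R_c$, and each of its isometries is a tensor product of factors of the following types, on disjoint sets of sites:
\begin{enumerate}
\item[(i)] a unit vector on one site;
\item[(ii)] a half-real vector on two sites;
\item[(iii)] a map $\sum_je_j\otimes\theta_j\colon R_c\to\cH_b\otimes R_c$, for some $c<a$, with $\sum_j\theta_j^*\theta_j=\sum_j\theta_j\theta_j^*=1$.
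\end{enumerate}
Within one term, different factors of type (iii) must use different spaces $R_c$, and the isometry is the identity on every unused $R_c$. Different terms may use the same $R_c$. The system in the theorem is paired, with $a=1$. We show by downward induction on $a$ that every paired system has $\delta\ge0$.

Consider a term containing $a$. Let $\phi'\colon R\to\cH_{I\setminus a}\otimes R$ be the isometry obtained by omitting the factor that involves $a$.

If this factor has type (i), the term is factored, with the coordinates of the vector as the scalars $\chi_r$. If it has type (iii), then $\phi'$ is the identity on the corresponding $R_c$. Hence $\phi_r=\phi'\theta_r$, and the term is factored with $\chi_r=\theta_r$.

If the factor has type (ii), it is a half-real vector $\psi\in\cH_a\otimes\cH_b$ with $b>a$. The Clifford probe gives
\[
\sum_r\phi_r\otimes\gamma_r=\Bigl(\sum_je_j\otimes\theta_j\Bigr)\otimes(\text{the other factors}),
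\]
with $\theta_j$ as in Lemma~\ref{lem:clifford}. By that lemma, the first factor has type (iii), on the new space $R_a$. In particular the whole map is an isometry, so the term is balanced.

Theorem~\ref{thm:elim} applies, and all the systems it produces on $\{a+1,\dots,n\}$ are paired. This completes the induction.
\end{proof}

\begin{example}
Let $G$ be any graph with a qubit at each vertex. Give each edge $e$ a weight $w_e\ge0$ and a real rank-one projector $P_e$ on its two qubits. Taking maximally mixed backgrounds and rescaling, we obtain
\[
\det\Bigl(t+\sum_ew_eP_e\Bigr)\ \ge\ \prod_{U\subseteq V}\Bigl(t+\sum_{e\subseteq U}w_e\Bigr)\qquad(t>0),
\]
where each $P_e$ is extended by the identity on the other qubits.
\end{example}

\section{Families of small width}\label{sec:width}

\subsection{Arbitrary states on families of width three}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case 2]
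Consider systems with $R=\C$ whose terms fall into two groups. Terms of the first group have product vectors and arbitrary sets. Terms of the second group have arbitrary vectors, and their sets satisfy Definition~\ref{def:width} with $w=3$ for the given numbering. We show by induction on the number of sites that such systems have $\delta\ge0$.

Let $a$ be the first site. By Lemma~\ref{lem:reduce}, we may assume that the terms of the second group have distinct sets, none equal to $V$. The product terms containing $a$, and the terms with set $\{a\}$, are factored with scalar $\chi_r$. At most three other terms contain $a$. If there are none, take any measurement as the probe.

Otherwise, let $\rho_1,\rho_2,\rho_3$ be their reduced density matrices on $\cH_a$, with repetitions if necessary. The matrix
\[
Z=(\rho_1-\rho_2)+i(\rho_1-\rho_3)
\]
has trace zero. By Lemma~\ref{lem:zero}, there is an orthonormal basis $(g_k)$ with $g_k^*Zg_k=0$ for all $k$. Taking real and imaginary parts, we find that
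\[
p_k:=g_k^*\rho_1g_k=g_k^*\rho_2g_k=g_k^*\rho_3g_k .
\]
The probe of Example~\ref{ex:measure} therefore balances these terms, and Theorem~\ref{thm:elim} applies.

The resulting systems have $R=\C$. Product vectors remain product vectors. Each set of the second group either disappears or is replaced by its intersection with $V\setminus a$, which preserves the width condition. The induction hypothesis now gives $\delta(\Sigma)\ge0$.
\end{proof}

\subsection{Real states on four sites}

For real states, the two kinds of probe can be used in succession.

\begin{theorem}\label{thm:real}
Suppose all the $\omega_I$ are real, and let $\cF=\{I:x_I>0\}$. Suppose that some $C\subseteq V$ meets each member of $\cF$ in at most one site, and that $\{I\setminus C:I\in\cF\}$ has width at most two as a family of subsets of $V\setminus C$. Then \eqref{eq:D} holds.
\end{theorem}

On four sites we may take $C=\{1\}$, by Example~\ref{ex:width}. This gives case 3 of Theorem~\ref{thm:main}.

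\begin{proof}
A real density matrix is a mixture of real pure states, so we start from a system with $R=\C$ and real vectors.

Call a real vector space $\mathcal E$ of Hermitian operators on $R$ \emph{Euclidean} if $y^2=|y|^2$ for all $y\in\mathcal E$, where $|y|^2=\tr(y^2)/\dim R$. The real scalars form such a space. So does the real span of the $\gamma_r$, by \eqref{eq:clifford}. Call a term \emph{Euclidean} if the coefficients of $\phi$ in the product basis of $\cH_I$ all lie in one Euclidean space, which may depend on the term.

First remove the sites of $C$ one at a time, using Clifford probes. A term containing $a\in C$ contains no other site of $C$. When $a$ is reached, its isometry is therefore still $\psi\otimes1$, for a real unit vector $\psi=\sum_{r,j}\psi_{rj}\,e_r\otimes e_j$, where $j$ indexes the product basis of $\cH_{I\setminus a}$. The new coefficients are $y_j=\sum_r\psi_{rj}\gamma_r$, and $\sum_jy_j^2=\sum_{r,j}\psi_{rj}^2=1$. Thus the term is balanced, and the new term is Euclidean.

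By Theorem~\ref{thm:elim}, it remains to prove $\delta\ge0$ for systems of Euclidean terms whose sets have width at most two. We use induction on the number of sites. Apply Lemma~\ref{lem:reduce} so that the sets are distinct and none is the full set, and let $a$ be the first site. A term with set $\{a\}$ is factored with $\phi'=1$ and $\chi_r=\phi_r$, since Hermitian coefficients satisfy both equalities in \eqref{eq:bistochastic}.

At most two other terms contain $a$. If there are none, take any measurement as the probe. Otherwise, consider such a term, with coefficients $\phi_{rj}$. For real $g\in\R^{d_a}$,
\[
\phi_g^*\phi_g=\sum_j\Bigl|\sum_rg_r\phi_{rj}\Bigr|^2=g^{\mathsf T}Pg,
\]
where $P$ is a real positive semidefinite matrix of trace one. Let $P_1,P_2$ be these matrices for the terms in question, with $P_1=P_2$ if there is only one. By Lemma~\ref{lem:zero}, some real orthonormal basis $(g_k)$ satisfies $g_k^{\mathsf T}P_1g_k=g_k^{\mathsf T}P_2g_k=:p_k$ for all $k$. The probe of Example~\ref{ex:measure} balances these terms. Their new coefficients are real linear combinations of the old ones, so they remain Euclidean. Theorem~\ref{thm:elim} completes the induction.
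\end{proof}

\section{Stabilizer states on arbitrary families}\label{sec:stab}

We use two standard properties of pure stabilizer states of qubits~\cite[Section 10.5]{NC}. Each one-qubit reduced density matrix is either pure or maximally mixed. After one qubit is measured in the computational basis, every outcome of positive probability leaves a stabilizer state on the other qubits.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case 4]
Consider systems with $R=\C$ whose vectors are stabilizer states, and use induction on the number of sites. Fix a site $a$ and a term containing it.

If the reduced density matrix at $a$ is pure, the term is factored with scalar $\chi_r$. The vector $\phi'$ is a stabilizer state, since it is the state left by measuring $a$.

If the reduced density matrix is maximally mixed, both outcomes in the computational basis have probability $1/2$. One probe as in Example~\ref{ex:measure} therefore balances all these terms, and the new vectors are stabilizer states. Theorem~\ref{thm:elim} completes the induction.
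\end{proof}

Together with Lemma~\ref{lem:entropy}, this finishes the proof of Theorem~\ref{thm:main}.

\section{Limits of the local condition}\label{sec:limits}

The Clifford probe balances every vector whose reduced density matrix is real. There is no such probe for complex matrices, however large its entries are allowed to be.

\begin{proposition}\label{prop:limit}
Let $R=\C$ and $d_a\ge2$. If the reduced density matrices at $a$ of a collection of terms span the Hermitian matrices, then no probe balances all of these terms.
\end{proposition}

\begin{proof}
Let $h_1,\dots,h_d$ be the matrices of one outcome of such a probe. For a term with reduced density matrix $\rho$, being balanced gives $\sum_{r,s}\rho_{sr}h_r^*h_s=\tr\rho$. By linearity this holds for every matrix $\rho$. Hence $h_1^*h_1=h_2^*h_2=1$ and $h_1^*h_2=0$, which is impossible for square matrices.
\end{proof}

An entangled two-qubit vector is not factored at either site, and four such vectors sharing a qubit can satisfy the hypothesis of Proposition~\ref{prop:limit}. Theorem~\ref{thm:elim} then does not apply at that qubit. This is why case 1 of Theorem~\ref{thm:main} assumes real states and case 2 stops at width three. The proposition limits the method and gives no counterexample to the conjecture. We leave open both \eqref{eq:D} and the entropy inequality for unrestricted states, including complex two-body states on general graphs.

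\begin{thebibliography}{99}

\bibitem{A} M.~A. Alhejji. Refining Ky Fan's majorization relation with linear programming. \emph{Annales Henri Poincar\'e}, 2025.

\bibitem{AKP} M.~A. Alhejji and C.~Kelson-Packer. A majorization relation for a sum of two tensor products of positive semidefinite operators. arXiv:2607.07913, 2026.

\bibitem{AK} M.~A. Alhejji and E.~Knill. Towards a resolution of the spin alignment problem. \emph{Communications in Mathematical Physics} 405, 2024.

\bibitem{three} Entropy minimization by spin alignment on three quantum systems. Preprint, arXiv:2612.42933.

\bibitem{Fillmore} P.~A. Fillmore. On similarity and the diagonal of a matrix. \emph{American Mathematical Monthly} 76:167--169, 1969.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}, 2nd edition. Cambridge University Press, 2013.

\bibitem{King} C.~King. The capacity of the quantum depolarizing channel. \emph{IEEE Transactions on Information Theory} 49:221--229, 2003.

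\bibitem{platypus} F.~Leditzky, D.~Leung, V.~Siddhu, G.~Smith and J.~A. Smolin. The platypus of the quantum channel zoo. \emph{IEEE Transactions on Information Theory} 69:3825--3849, 2023.

\bibitem{NC} M.~A. Nielsen and I.~L. Chuang. \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.

\bibitem{SC} Z.~Song and L.~Chen. A counterexample to the strong spin alignment conjecture. arXiv:2603.25410, 2026.

\bibitem{Tsirelson} B.~S. Tsirelson. Quantum generalizations of Bell's inequality. \emph{Letters in Mathematical Physics} 4:93--100, 1980.

\bibitem{Walgate} J.~Walgate, A.~J. Short, L.~Hardy and V.~Vedral. Local distinguishability of multipartite orthogonal quantum states. \emph{Physical Review Letters} 85:4972--4975, 2000.

\end{thebibliography}

\appendix

\section{Matrix facts used in the proofs}\label{app:facts}

On positive definite matrices, $\log\det$ is increasing and concave, and inversion reverses the order. Fischer's inequality says that the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks. See~\cite[Chapter 7]{HJ}.

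\begin{lemma}\label{lem:det}
Let $G$ be positive definite.
\begin{enumerate}
\item For every $B$ of compatible size, $\det(G+BB^*)=\det G\cdot\det(1+B^*G^{-1}B)$.
\item If square matrices $X_r$ satisfy $\sum_rX_r^*X_r=\sum_rX_rX_r^*=1$, then $\det\bigl(\sum_rX_r^*GX_r\bigr)\ge\det G$.
\item If $G$ acts on $U\otimes\C^m$, then $\log\det\bigl(\frac1m\tr_mG\bigr)\ge\frac1m\log\det G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $\det(1+YZ)=\det(1+ZY)$.

For (2), let $(v_j)$ be an orthonormal eigenbasis of $G$, with eigenvalues $\lambda_j$. Let $(f_i)$ be one of $\sum_rX_r^*GX_r$, with eigenvalues $\mu_i$. Then $\mu_i=\sum_jD_{ij}\lambda_j$, where $D_{ij}=\sum_r|v_j^*X_rf_i|^2$. By hypothesis all rows and columns of $D$ sum to one. Hence
\[
\sum_i\log\mu_i\ge\sum_{i,j}D_{ij}\log\lambda_j=\sum_j\log\lambda_j .
\]

For (3), the matrix $\frac1m\tr_mG$ is the average of the $m$ diagonal blocks of $G$. Apply concavity and then Fischer's inequality.
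\end{proof}

\begin{lemma}[Zero diagonal]\label{lem:zero}
Every complex square matrix $Z$ of trace zero has an orthonormal basis $(g_k)$ with $g_k^*Zg_k=0$ for all $k$. If $Z$ is real symmetric, the basis can be chosen real.
\end{lemma}

\begin{proof}
The values of $g^*Zg$ on unit vectors form a convex set, by the Toeplitz--Hausdorff theorem. For real symmetric $Z$ and real unit vectors, they fill the interval between the extreme eigenvalues. In both cases the set contains the average of the diagonal entries of $Z$, which is zero. Choose a unit vector $g_1$ attaining this value. The compression of $Z$ to $g_1^\perp$ again has trace zero, and we continue by induction on the dimension.
\end{proof}

\end{document}
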